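# The Einstein-Dirac-Maxwell Equations – Non-Existence of Extreme Black Holes with Spinor Hair

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

A classical particle can orbit a black hole forever. It is natural to ask whether Dirac particles can do the same when their own gravitational and electric fields are taken into account. The question is most delicate for an extreme black hole. Its horizon lies at the end of an infinitely long throat, along which a wave function can decay exponentially, so the field equations give no obstruction at the horizon. Moreover, the Dirac field obeys none of the classical energy conditions, on which no-hair arguments usually rely.

We first recall what is known. Finster, Smoller and Yau found particle-like solutions of the static, spherically symmetric Einstein-Dirac-Maxwell (EDM) equations [6], and proved that a Reissner-Nordström background carries no normalizable time-periodic Dirac field outside the horizon [8]. In [7, 9] they studied black-hole solutions of the coupled equations. They assumed a smooth volume element, a bounded field strength, and a power law $A\sim(r-\rho)^s$ for the radial metric coefficient at the horizon. For $s\neq2$ they proved that the spinors vanish. In the extreme case $s=2$ they obtained local expansions with non-zero spinors, and the conclusion that these do not extend to normalizable solutions rested on numerics. They also suggested that the power law might be dispensable.

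Later work has treated Yang-Mills couplings [2, 10], time-periodic solutions of other Einstein-matter systems [3] (see also [11]), test fields on other backgrounds [1, 5], and distributional spinors supported on the horizon [4]. Two results show that the extreme case cannot be taken for granted. Schmid [16] obtained Dirac bound states in the extreme Kerr metric, and self-interacting charged scalar fields do form hair when their frequency matches the electric potential of the horizon [13, 14]. To our knowledge, the extreme case of the coupled EDM equations has remained without proof.

In the present paper we settle this case analytically, for every angular momentum, both parities, and every charge-to-mass ratio. We also remove the power law and the assumption on the volume element. The only regularity assumption left is that the electromagnetic field strength is bounded near the horizon.

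## 2. Background.

We consider the metric and electromagnetic potential
$$ds^2=T^{-2}(r)\,dt^2-A^{-1}(r)\,dr^2-r^2d\Omega^2,\qquad \mathcal A=-\phi(r)\,dt,$$
and a filled shell of $2j+1$ Dirac particles with angular momentum $j\in\{\frac12,\frac32,\dots\}$, mass $m\ge0$, charge $e$ and frequency $\omega\in\mathbb R$. The shell is described by a real two-spinor $\Phi=(\alpha,\beta)$. We put $k=\pm(j+\frac12)$, the sign being determined by the parity, so that
$$|k|\ge1 .$$
After absorbing a factor $\sqrt{2j+1}$ into $\Phi$, the EDM equations derived in [7, Section 3] read
$$
\begin{aligned}
\sqrt A\,\alpha'&=\tfrac kr\,\alpha-[(\omega-e\phi)T+m]\,\beta,\\
\sqrt A\,\beta'&=[(\omega-e\phi)T-m]\,\alpha-\tfrac kr\,\beta,\\
rA'&=1-A-2(\omega-e\phi)T^2|\Phi|^2-r^2AT^2\phi'^2,\\
2rA\,T'/T&=A-1-2(\omega-e\phi)T^2|\Phi|^2+\tfrac{4k}{r}T\alpha\beta+2mT(\alpha^2-\beta^2)+r^2AT^2\phi'^2,\\
r^2A\,\phi''&=-e|\Phi|^2-\big(2rA+r^2A\,T'/T+\tfrac12r^2A'\big)\phi' .
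\end{aligned}\tag{2.1}
$$
Apart from misprints in [9], this is the system considered there, with both signs of $k$ allowed.

As in [7], a *black-hole solution* is a solution on $r>\rho>0$ with $A,T>0$, such that $A\to0$ and $T\to\infty$ as $r\searrow\rho$, and
$$A\to1,\quad T\to1,\quad \phi\to0\quad(r\to\infty),\qquad \int_{r_0}^\infty|\Phi|^2\,dr<\infty\quad\text{for all } r_0>\rho. \tag{2.2}$$
The metric weight in the normalization integral is omitted, since it tends to $1$ at infinity. The regularity assumptions of [7, 9] are:

- **(I)** $AT^2$ and $(AT^2)^{-1}$ belong to $C^\infty([\rho,\infty))$.
- **(II)** The field strength $F_{ij}F^{ij}=-2AT^2\phi'^2$ is bounded near $r=\rho$.
- **(III)** $A=c\,(r-\rho)^s+O((r-\rho)^{s+1})$ with $c,s>0$.

We use only (II).

**Theorem.** *Let $(m,e)\ne(0,0)$. Every black-hole solution of the EDM equations satisfying (II) has $\alpha\equiv\beta\equiv0$. It is therefore a Reissner-Nordström solution, extreme or non-extreme.*

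The second statement follows from the first by integrating (2.1). To prove the first, we suppose from now on that $\Phi\not\equiv0$. Then $\Phi$ vanishes nowhere, because the Dirac equation is linear. By the symmetry $(e,\phi)\to(-e,-\phi)$ we may take $e\geq0$.

Let $\ell\in(\ell_0,\infty)$ be the radial proper distance, $d\ell=dr/\sqrt A$, with the horizon at $\ell_0\ge-\infty$. A dot denotes $d/d\ell$, and $c,C$ denote positive constants. We set
$$f=\frac1T,\quad b=\sqrt A=\dot r,\quad w=\omega-e\phi,\quad V=\frac wf,\quad n=\frac{|\Phi|^2}{f},$$
$$Q=-r^2\sqrt A\,T\phi',\quad q=\frac Qr,\quad R=\tfrac12(1-b^2-q^2).$$
Thus $V$ is the locally measured energy of a particle, and $Q$ is the enclosed charge. Assumption (II) says that $Q$ is bounded near the horizon. We also need the quadratic expressions
$$K=-\alpha\beta,\qquad X=(V-m)\alpha^2+(V+m)\beta^2,\qquad p=X+\frac{2k}{r}K,\qquad P=rp. \tag{2.3}$$
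The EDM equations become
$$\dot\alpha=\tfrac kr\alpha-(V+m)\beta,\qquad \dot\beta=(V-m)\alpha-\tfrac kr\beta, \tag{2.4}$$
$$r\dot b=R-Vn,\qquad rb\dot f=fR+p, \tag{2.5}$$
$$\dot Q=en,\qquad \dot w=eQf/r^2. \tag{2.6}$$

From (2.3) and (2.4) we get the bounds
$$\big|(\log|\Phi|^2)^{\cdot}\big|\le C,\qquad \big|X-V|\Phi|^2\big|\le m|\Phi|^2,\qquad \big|p-V|\Phi|^2\big|\le C|\Phi|^2, \tag{2.7}$$
and the identities
$$\dot K=(m-V)\alpha^2+(m+V)\beta^2=X+2(m-V)\alpha^2=-X+2(m+V)\beta^2, \tag{2.8}$$
$$\dot p=\dot V|\Phi|^2-\frac{2kb}{r^2}K,\qquad \dot P=bX+r\dot V|\Phi|^2. \tag{2.9}$$
Next we differentiate the relation $b\,r^2\dot f=f\,rR+P$, using (2.5), (2.9) and
$$(rR)^{\cdot}=bVn-eqn+bq^2,\qquad r\dot V|\Phi|^2=eqfn-rVn\dot f .$$
After division by $b$ this gives
$$(r^2\dot f)^{\cdot}=fq^2+V|\Phi|^2+X. \tag{2.10}$$

The conditions at infinity have the following consequences.

**Lemma 1.** *As $\ell\to\infty$, $\Phi\to0$ and $Q$ has a finite limit. Moreover, $V\to\omega$ and $|\omega|\le m$.*

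**Proof.** By (2.2) and (2.7), $|\Phi|^2$ and its derivative are integrable at infinity. Hence $\Phi\to0$ and $Q$ converges, while $V\to\omega$ by (2.2). Equations (2.10) and (2.6) then give $\dot f,\dot w=O(r^{-2})$, so $\dot V=O(r^{-2})$.

If $|\omega|>m$, then $|p|$ is comparable to $|\Phi|^2$ for large $\ell$, and (2.9) gives $|\dot p|\le Cr^{-2}|p|$. Thus $p$ has a non-zero limit, contradicting $\Phi\to0$. ∎

In particular, $K\to0$ at infinity, so *$K$ cannot be positive and increasing for all large $\ell$*. By (2.8), $K$ increases wherever $|V|<m$. In the extreme Reissner-Nordström background, the relevant frequency makes $V$ constant, and an elementary argument suffices (cf. [8, Theorem 5.2]). For the coupled equations $V$ is an unknown, and the main task is to control it.

## 3. The Event Horizon.

We first show that non-zero spinors force the horizon to be extreme. Under (I)–(III) this was done in [7]. The use of the first bound in (2.7) comes from that paper. The observation in Step 6, that a rapidly rotating spinor cannot tend to zero, comes from [8, Lemma 5.1].

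**Lemma 2.** *We have $e>0$ and $\ell_0=-\infty$. There is a sign $\varepsilon=\pm1$ such that, as $\ell\to-\infty$,*
$$n\to0,\qquad \dot f/f\to1/\rho,\qquad Q\to\varepsilon\rho,\qquad V\to\varepsilon e .$$

**Proof.** *Step 1: the case $e=\omega=0$ does not occur.* In this case $V=0$ and $m>0$. So $K$ increases strictly to its limit $0$, and $K<0$. By (2.9), $p$ is strictly monotone. Since it vanishes at infinity, $|p|\ge c$ near the horizon.

Also $(rA)'=1-Q^2/r^2$ with $Q$ constant, so $A\le C(r-\rho)$. By (2.5), $rAf'=p+o(1)$. This makes $f$ unbounded at the horizon, whereas $f\to0$.

*Step 2: integral bounds.* The function $V$ has a fixed sign near the horizon. For $e=0$ this follows from Step 1. For $e>0$, $Q$ is strictly increasing, so $w$ is strictly monotone near the horizon. In both cases $Q$ has a finite limit $Q_0$ there, by (II).

Let $I$ be any interval of length at most $1$ near the horizon. Integrating $(rb)^{\cdot}=b^2+R-Vn$ gives the first of the relations
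$$\int_I|V|\,n\,d\ell\le C,\qquad \int_I n\,d\ell\to0\quad\text{uniformly as } \sup I\to\ell_0. \tag{3.1}$$
The second follows from $\dot Q=en$ if $e>0$. If $e=0$ it follows from the first, because then $|V|\to\infty$. We write (2.10) as
$$(r^2\dot f)^{\cdot}=hf,\qquad h=q^2+2Vn+O(n),\qquad \int_I|h|\,d\ell\le C_1. \tag{3.2}$$

*Step 3: $\ell_0=-\infty$.* Suppose $\ell_0$ is finite. Then $\dot f$ is bounded by (3.2), so $f\le C(\ell-\ell_0)$. By (2.7), $|\Phi|^2\ge c$. Hence $n$ is not integrable at $\ell_0$, contradicting (3.1).

*Step 4: the limits of $n$ and $Q$.* The function $y=r^2\dot f/f$ satisfies $\dot y=h-y^2/r^2$. We claim that it is bounded near the horizon, where $r\le r_1$, say. If $y(\ell_1)>C_1$, then on $[\ell_1-1,\ell_1]$
$$y(\ell)\ \ge\ u(\ell):=y(\ell_1)-C_1+r_1^{-2}\int_\ell^{\ell_1}y^2\ >0 .$$
Thus $(1/u)^{\cdot}\ge r_1^{-2}$, which gives $y(\ell_1)\le C_1+r_1^2$. The same argument for $-y$ on $[\ell_1,\ell_1+1]$ gives a lower bound.

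By (2.7), $\log n$ now has a bounded derivative, so (3.1) implies $n\to0$. Let $R_0=\frac12(1-Q_0^2/\rho^2)$ be the limit of $R$. The second equation in (2.5) reads $by/r=R+Vn+O(n)$, so $Vn\to-R_0$. The first then gives $r\dot b\to2R_0$. Since $b$ is bounded, $R_0=0$. Hence $Q_0=\varepsilon\rho$ and $h\to1$.

*Step 5: $y\to\rho$.* We have $\dot y=1-y^2/\rho^2+o(1)$. Fix a small $\theta>0$. Near the horizon, $\dot y\le-c$ where $y\ge\rho+\theta$, and $\dot y\ge c$ where $|y|\le\rho-\theta$.

If $y\ge\rho+\theta$ at some point of this region, then $y$ is unbounded as $\ell\to-\infty$. If $y\le\rho-\theta$ at some point, then $y\le-\rho+\theta$ for all sufficiently negative $\ell$, which is incompatible with $f\to0$. So $y\to\rho$. In particular $f$ is integrable at $-\infty$, and $w$ has a finite limit $w_0$.

*Step 6: $w_0=0$.* Otherwise $1/V=O(f)$, and $\dot V/V=\dot w/w-\dot f/f$ is bounded. The function $u=p/V$ equals $|\Phi|^2(1+O(f))$, and by (2.9)
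$$\dot u=\frac{\dot V}{V}\big(|\Phi|^2-u\big)-\frac{2kbK}{r^2V}=O(f)\,u .$$
So $u$ has a non-zero limit, contradicting $|\Phi|^2=fn\to0$.

Thus $w_0=0$, and Step 1 gives $e>0$. Finally, l'Hôpital's rule gives $\lim V=\lim eQ/y=\varepsilon e$. ∎

We now introduce
$$S=r^2\dot f-\frac{wQ}{e},\qquad H=f-\frac{\varepsilon w}{e}=f\Big(1-\frac{\varepsilon V}{e}\Big).$$
The function $S$ is the Komar mass minus an electric term, a local version of the combination in Smarr's formula [17]. By Lemma 2, the functions $S,H,K,X,p$ all tend to zero at the horizon. From (2.6) and (2.10),
$$\dot S=X,\qquad r^2\dot H=S-\varepsilon QH, \tag{3.3}$$
$$r^2f\,\dot V=-VS+\frac{fQ}{e}\,(e^2-V^2). \tag{3.4}$$

We shall repeatedly use the following *sign principle*. Suppose that $\dot u+au>0$ on $(-\infty,\ell_1)$, that $a\ge0$ near $-\infty$, and that $u\to0$ there. Then $u\exp(\int a)$ increases from $0$, so $u>0$ on $(-\infty,\ell_1]$. In particular, *up to and including the first zero of $X$, both $S$ and $H$ have the sign which $X$ has near the horizon*. The next lemma determines this sign.

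**Lemma 3.** *a) If $e>m$, then $X$ has the sign $\varepsilon$ near the horizon.*

*b) The case $e=m$, $\varepsilon k>0$ cannot hold.*

*c) In all other cases with $e\le m$, $X$ has the sign of $-k$ near the horizon. The integral $B=\int_{-\infty}^\ell S/r\,d\ell$ converges, and*
$$\lim_{\ell\to-\infty}\frac BS=\frac1{2\kappa},\qquad \kappa=\sqrt{k^2+(m^2-e^2)\rho^2}\ \ge1. \tag{3.5}$$

**Proof.** Part a) follows from (2.7) and $V\to\varepsilon e$.

Let $e\le m$. The coefficient matrix of (2.4) tends to a matrix with eigenvalues $\pm\lambda$, where $\lambda=\kappa/\rho$. In the corresponding eigenbasis, the components of $\Phi$ satisfy $\dot\xi_\pm=\pm\lambda\xi_\pm+o(|\Phi|)$. For any $\theta>0$, the function $\xi_-^2-\theta^2\xi_+^2$ is therefore decreasing near the horizon. It tends to $0$ at $-\infty$, so it is negative there. Hence
$$\dot\Phi=\lambda\Phi+o(|\Phi|), \tag{3.6}$$
and $\Phi/|\Phi|$ tends to a unit eigenvector $(\alpha_0,\beta_0)$ for the eigenvalue $\lambda$.

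By (2.8) and (3.6), the number $K_0=-\alpha_0\beta_0$ satisfies
$$2\lambda K_0=(m-\varepsilon e)\alpha_0^2+(m+\varepsilon e)\beta_0^2\ \geq 0 .$$
Equality requires $e=m$, together with $\beta_0=0$ if $\varepsilon=1$, or $\alpha_0=0$ if $\varepsilon=-1$. Then $\lambda=\varepsilon k/\rho$, so we are in case b). In every other case $K_0>0$. Since $p=\alpha\dot\beta-\beta\dot\alpha=o(|\Phi|^2)$, we get $X/|\Phi|^2\to-2kK_0/\rho\neq0$. Part c) now follows from (3.6) and l'Hôpital's rule.

It remains to prove b). Let $(\chi,\psi)=(\beta,\alpha)$ if $\varepsilon=1$, and $(\chi,\psi)=(\alpha,\beta)$ if $\varepsilon=-1$. With $W=V-\varepsilon m=-\varepsilon eH/f$, we have
$$\dot\chi+\frac{|k|}{r}\chi=\varepsilon W\psi,\qquad \dot S=W|\Phi|^2+2\varepsilon m\chi^2,\qquad \dot H+\frac{\varepsilon Q}{r^2}H=\frac S{r^2}. \tag{3.7}$$
Put $\mu(\ell)=\sup_{(-\infty,\ell]}|W|$. We integrate these equations from $-\infty$, using (3.6) and the positivity of the coefficients on the left. Near the horizon this gives, in turn,
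$$|\chi|\le C\mu|\Phi|,\qquad |S|\le C\mu|\Phi|^2,\qquad |H|\le C\mu|\Phi|^2,\qquad |W|\le C\mu\,n .$$
Since $n\to0$, it follows that $\mu=0$ near the horizon, and so $\chi=S=H=0$ there.

Along the given solution, (3.7) is a homogeneous linear system for $(\chi,S,H)$ with continuous coefficients. So $\chi\equiv0$ everywhere. Then $\dot\psi=|k|\psi/r$, and $|\Phi|$ is increasing, contradicting Lemma 1. ∎

## 4. Non-Existence Results.

We begin with $\varepsilon=1$, where the black hole and the particles have charges of the same sign. By (2.6), $Q>\rho$ and $V>0$ everywhere. Set
$$\gamma=b+q,\qquad D=\frac r2(\gamma^2-1),\qquad G=r^2\dot f-fQ=S-QH .$$
The function $D$ vanishes identically for the extreme Reissner-Nordström solution, and here it tends to $0$ at the horizon. We use it to compare mass with charge, in the spirit of the inequalities of Gibbons and Hull [12] and Reall [15].

Equations (2.5) and (2.6) give $r\dot\gamma=\frac12(1-\gamma^2)+(e-V)n$, and
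$$\dot D+\frac{Q}{r^2}D=\gamma\,(e-V)\,n,\qquad P=bG+fD,\qquad r^2f\dot V=eQH-VG. \tag{4.1}$$

**Lemma 4.** *Let $\varepsilon=1$, and let $\eta=\pm1$ be the sign of $X$ near the horizon. Then $X$ has a first zero $\ell_*<\infty$, and on $(-\infty,\ell_*]$*
$$\eta S>0,\qquad \eta(e-V)>0,\qquad \eta D>0,\qquad \eta P\ge0 .$$

**Proof.** Let $(-\infty,\ell_*)$ be the maximal interval on which $\eta X>0$. The first three inequalities follow in turn from the sign principle. By (4.1) we then have $\eta G\le\eta P/b$, so (2.9) gives
$$\eta\dot P\ \ge\ \frac nr\Big(eQ\,\eta H-\frac Vb\,\eta P\Big). \tag{4.2}$$
Thus $\eta P$ is strictly increasing wherever $\eta P\le0$. Since $P\to0$ at the horizon, $\eta P>0$ on $(-\infty,\ell_*)$.

Suppose that $\ell_*=\infty$. The function $\eta H\exp(\int Q/r^2)$ is increasing, and $Q/r^2$ is integrable at infinity. So $\eta H\ge c$ for large $\ell$. By (4.2), for large $\ell$ the function $\eta P$ increases whenever it is below a fixed positive constant. Hence $|p|\ge c/r$ for large $\ell$. This contradicts (2.2), because $|p|\le C|\Phi|^2$ there. ∎

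When $\eta=1$, we have $r^2\dot f=S+wQ/e>0$ on $(-\infty,\ell_*]$. On this interval, (2.6) and (2.8) give
$$\int_{-\infty}^\ell|\Phi|^2\,d\ell\le\frac{f\,(Q-\rho)}{e},\qquad S=K+2\int_{-\infty}^\ell(V-m)\,\alpha^2\,d\ell. \tag{4.3}$$
Also, $X(\ell_*)=0$ implies $0<V(\ell_*)\le m$. In particular $m>0$.

**Proposition 5.** *$\varepsilon=1$, $k<0$ cannot hold.*

**Proof.** By Lemma 3, $\eta=1$. We claim that $K(\ell_*)>0$. If $V\le m$ on all of $(-\infty,\ell_*]$, this follows from $\dot K\ge X$.

Otherwise, let $\ell_1\le\ell_*$ be the smallest number such that $V\le m$ on $[\ell_1,\ell_*]$. Then $V(\ell_1)=m<e$ and $\dot V(\ell_1)\le0$. By (3.4), $S\ge fQ(e^2-m^2)/(em)$ at $\ell_1$. Using (4.3) and $V<e$, we find at this point
$$K\ \ge\ \frac{fQ}{e}\Big(\frac{e^2-m^2}{m}-2(e-m)\Big)=\frac{fQ\,(e-m)^2}{em}>0 .$$
By (2.8), $K$ is non-decreasing on $[\ell_1,\ell_*]$, which proves the claim.

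Lemma 4 now gives $rX=P+2|k|K>0$ at $\ell_*$, a contradiction. ∎

**Proposition 6.** *$\varepsilon=1$, $k>0$ cannot hold.*

**Proof.** The case $e=m$ is excluded by Lemma 3.

If $e<m$, then $\eta=-1$. On $(-\infty,\ell_*)$ the inequality $X<0$ forces $0<V<m$, so $K(\ell_*)>0$ by (2.8). By Lemma 4, $rX=P-2kK<0$ at $\ell_*$, a contradiction.

Now let $e>m$, so that $\eta=1$. There is a first point $\ell_1\le\ell_*$ at which $V=m$, and $\dot V(\ell_1)\le0$. We work on $(-\infty,\ell_1]$, where $m\le V<e$ and $X\ge0$.

Suppose first that $e>2m$. Since $X\le(e+m)|\Phi|^2$, (4.3) gives $S\le(e+m)fQ/e$. Then (3.4) yields, at $\ell_1$,
$$r^2f\dot V\ \ge\ \frac{fQ}{e}(e+m)(e-2m)>0,$$
a contradiction.

There remains the range $m<e\le2m$. The function $L=rb-r+Q/2$ tends to $-\rho/2$ at the horizon, and
$$\dot L=\tfrac12\big((1-b)^2-q^2\big)+\big(\tfrac e2-V\big)n .$$
At a zero of $L$ we would have $\dot L\le-\frac38q^2<0$. Hence $L<0$, that is, $b+q/2<1$. In particular,
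$$b<1,\qquad \gamma<2. \tag{4.4}$$

Put $\delta=1-m/e$, and define
$$v=\frac{H}{\delta f}=\frac{e-V}{e-m},\qquad g=\frac{G}{\delta fQ},\qquad x=\frac{D}{\delta Q},\qquad z=\frac1{\delta fQ}\int_{-\infty}^\ell(V-m)|\Phi|^2d\ell .$$
By Lemmas 2 and 4 and (4.3), the functions $v,x,z$ are non-negative and tend to $0$ at the horizon. Moreover $v(\ell_1)=1$.

Let $\sigma=Q/r^2>0$ and $\tau=\dot Q/Q>0$. Since $\dot f/f=(1+\delta g)\sigma$, we have $1+\delta g>0$. From (2.6), (3.3) and (4.1),
$$
\begin{aligned}
\dot v&=\sigma\,[\,g-(1+\delta g)v\,],\\
\dot z&=-\sigma(1+\delta g)z+\tau(1-v-z),\\
\dot x&=-\sigma x+\tau(\gamma v-x).
\end{aligned}\tag{4.5}
$$
Together with (4.4), these equations give
$$\Big(Q\big(1-z-\tfrac x2\big)\Big)^{\cdot}=Q\Big[\sigma(1+\delta g)z+\frac{\sigma x}2+\tau v\Big(1-\frac\gamma2\Big)\Big]\ge0 .$$
Therefore $x<2(1-z)$, and in particular $z<1$.

Next, $2kK=P-rX\le P$. Since $P\ge0$ and $k\ge1$, this implies $K\le P/2$. Substituting into (4.3), and using $S=G+QH$ and $P=bG+fD$, we obtain
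$$g+v\le 2z+\tfrac12(bg+x).$$
As $b<1$, it follows that
$$g\le4z+x-2v<2+2z-2v\qquad\text{wherever } g>0. \tag{4.6}$$

Now consider the $C^1$ function
$$\Lambda=v+(2\zeta-1)^2,\qquad \zeta=\max(z,\tfrac12)\in[\tfrac12,1).$$
It tends to $0$ at the horizon, and $\Lambda(\ell_1)\ge1$. At the first point where $\Lambda=1$ we have $\dot\Lambda\ge0$ and $v=4\zeta(1-\zeta)$. At this point (4.5) gives
$$\dot\Lambda=\sigma\big[g-4\zeta^2(1+\delta g)\big]-4\tau(2\zeta-1)(1-\zeta)(4\zeta-1).$$
The term containing $\tau$ is non-positive. If $g\le0$, the square bracket is negative because $1+\delta g>0$. If $g>0$, it is negative because, by (4.6),
$$g<2+2\zeta-2v=4\zeta^2-2(2\zeta-1)(1-\zeta)\le4\zeta^2 .$$
Thus $\dot\Lambda<0$, a contradiction. ∎

We turn to charges of opposite sign. Here the Dirac field has negative energy density near the horizon, and both $Q$ and $V$ may change sign farther out.

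**Proposition 7.** *$\varepsilon=-1$ cannot hold.*

**Proof.** Now $H=f(e+V)/e$, and $Q$ increases from $-\rho$. Let $\ell_*$ be the first zero of $X$, with $\ell_*=\infty$ if there is none.

*Case 1: $e\ge m$.* By Lemma 3, $X<0$ near the horizon. By the sign principle, $S<0$ and $H<0$ up to and including $\ell_*$. Thus $V<-e\le-m$ there, which implies $X<0$. So $\ell_*=\infty$.

By (3.3), $H\exp(-\int Q/r^2)$ is negative and decreasing. Hence $H$ stays away from $0$ at infinity. This gives $\omega<-e\le-m$, contradicting Lemma 1.

*Case 2: $e<m$ and $k<0$.* On $(-\infty,\ell_*)$ the functions $X,S,H$ are positive, so $V>-e$. Also $V<e$, since (3.4) gives $\dot V<0$ at any point where $V=e$. By (2.8), $\dot K\ge X>0$, and so $K\ge S$. Lemma 1 then shows that $\ell_*$ is finite.

Let $E=P-bS$. By (2.5), (2.9) and (3.4),
$$\dot E=\Big(1-\frac Ve\Big)\frac{Q\dot QH}{r}-\frac{RS}{r}.$$
Put $Q_-=\min(Q,0)$. Since $0<1-V/e<2$, the first term is at least $(Q_-^2)^{\cdot}H/r$. Where $Q<0$, (3.3) gives $(H/r)^{\cdot}\le S/r^3$. Using $|Q_-|\le\rho<r$, we obtain
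$$\Big(E-\frac{Q_-^2H}{r}\Big)^{\cdot}\ \ge\ -\Big(R+\frac{Q_-^2}{r^2}\Big)\frac Sr\ \ge\ -\frac12\Big(1+\frac{Q_-^2}{r^2}\Big)\frac Sr\ \ge\ -\frac Sr .$$
Integration from the horizon gives $E\ge-B$. Therefore
$$rX=bS+E+2|k|K\ \ge\ 2S-B. \tag{4.7}$$
It follows that $r(S-B)^{\cdot}=rX-S\ge S-B$. By (3.5), $S-B>0$ near the horizon, and hence on all of $(-\infty,\ell_*]$. Then (4.7) gives $X(\ell_*)>0$, a contradiction.

*Case 3: $e<m$ and $k>0$.* Here $X<0$ near the horizon. Write $\tilde S=-S$, $\tilde H=-H$, $\tilde Q=-Q$ and $U=-V$, so that $\tilde H=f(U-e)/e$. Equations (3.3) and (3.4) become
$$r^2\dot{\tilde H}=\tilde S-\tilde Q\tilde H,\qquad r^2f\dot U=U\tilde S-(U+e)\,\tilde Q\tilde H. \tag{4.8}$$
Define
$$J=\int_{-\infty}^\ell\tilde H\dot Q\,d\ell,\qquad Z=\tilde S-2\tilde Q\tilde H-2J=\tilde S-2\int_{-\infty}^\ell\tilde Q\,\dot{\tilde H}\,d\ell .$$
Near the horizon $\tilde S,\tilde H,\tilde Q$ are positive, and $\tilde Q\dot{\tilde H}\le\tilde S/r$. So $Z\ge\tilde S\,(1-2B/S)$, which is positive by (3.5), because now $\kappa>1$.

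Let $(-\infty,\ell_1)$ be the maximal interval on which $Z$, $\tilde H$ and $\tilde Q$ are all positive. On it, $U>e$ and $\tilde S>2\tilde Q\tilde H$. By (4.8), $\tilde H$ and $U$ are increasing, and hence $J\le(\rho-\tilde Q)\tilde H$. From (2.8),
$$\dot K\ge-X-2(U-e)|\Phi|^2=\dot{\tilde S}-2\dot J,\qquad\text{so}\qquad K\ge Z+2\tilde Q\tilde H>0 .$$
Now (2.9) gives $\dot p<0$, so $p<0$ and
$$-rX=-rp+2kK\ \ge\ 2Z+4\tilde Q\tilde H. \tag{4.9}$$
Since $\tilde S-\tilde Q\tilde H=Z+\tilde Q\tilde H+2J\le Z+2\rho\tilde H$, we conclude that
$$r\dot Z=-rX-\frac{2\tilde Q}{r}\big(\tilde S-\tilde Q\tilde H\big)\ \ge\ 2\Big(1-\frac{\tilde Q}{r}\Big)Z+4\Big(1-\frac\rho r\Big)\tilde Q\tilde H\ >\ 0 .$$
Thus $Z$ and $\tilde H$ both increase on $(-\infty,\ell_1)$. As $K\ge Z$, Lemma 1 shows that $\ell_1$ is finite, and so $Q(\ell_1)=0$. By (4.9), $\ell_1<\ell_*$.

On $[\ell_1,\ell_*)$ we have $\tilde Q\le0$, while $\tilde S,\tilde H>0$ by the sign principle. So (4.8) shows that $U$ is strictly increasing on all of $(-\infty,\ell_*)$. Its limit at $\ell_*$ is at most $m$. This follows from $X(\ell_*)=0$ if $\ell_*$ is finite, and from Lemma 1 otherwise.

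Hence $|V|<m$ on $(-\infty,\ell_*)$, and $K$ is positive and increasing there. By Lemma 1, $\ell_*$ is finite. By (2.9), $p(\ell_*)<0$. Therefore $X=p-2kK/r<0$ at $\ell_*$, a contradiction. ∎

Propositions 5–7 exclude both values of $\varepsilon$ in Lemma 2. So $\Phi\equiv0$, and the Theorem is proved. ∎

We end with two remarks. First, the condition $(m,e)\neq(0,0)$ is necessary. For $m=e=\omega=0$ and $k>0$, the spinor $\alpha=0$, $\beta=\exp(-\int k/r\,d\ell)$ solves (2.4) on any Reissner-Nordström exterior. It decays like $r^{-k}$, so it satisfies (2.2), and it contributes no source to (2.5) or (2.6).

Second, Section 4 uses the angular momentum only through the bound $|k|\ge1$, which holds because the particles have spin $\frac12$. The sign arguments do rely on there being a single value of $k$. Like [7, 9], the Theorem concerns one filled shell, and it makes no claim about several shells present together.
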